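\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:borel}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cone}{\operatorname{Cone}}

\title{Morse--Bott homotopy types, one level at a time}
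\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\^ot\'e and Kartal showed that the framed flow category of a Morse--Bott function on a closed manifold recovers the stable homotopy type of the manifold, and any Thom spectrum over it. We give a short proof. To each critical level we attach one manifold with boundary and three based maps. The smooth structures on the moduli spaces, their embeddings, their coherent framings and the comparison map are all obtained by composing these maps. The theorem then follows by induction on mapping cones.

The proof needs no normal form for the metric and is equivariant for a compact Lie group. We also use it to reprove their description of the stable equivariant homotopy type of a closed manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Cohen, Jones and Segal \cite{CJS} proposed a way to build a spectrum from the trajectory spaces of a gradient flow. The basic test of their construction is that a function on a closed manifold should give back the manifold. C\^ot\'e and Kartal \cite{CK} extended the construction to Morse--Bott functions and showed that it passes this test.

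Their proof compactifies each descending manifold to a manifold with corners, frames these compactifications compatibly with the flow category, and treats them as a module over it. A general result on such modules produces a map to the manifold, which is then studied by a filtration. The corner structures on the descending manifolds and the coherent framings are asserted in \cite{CK}, but not constructed. Bonciocat \cite{Bon} constructs both for flows that are linear near the critical set, the corner structures by iterated blow-ups, and so obtains a detailed proof along the same lines. For Morse functions there are also proofs, in other frameworks, in \cite[Appendix D]{AB}, \cite{Bla} and \cite{HO}.

\subsection{The Morse--Bott Cohen--Jones--Segal theorem}
Let $f$ be a Morse--Bott function on a closed Riemannian manifold $M$. Its critical manifolds $X$ and its broken gradient trajectories form a flow category. This is denoted by $\cM_f$ if the metric is Morse--Bott--Smale and the objects are graded by Morse index. It is denoted by $\cM_f^{act}$ if the metric is generic and the objects are ordered by the value of $f$. Let $V_X$ be the negative bundle of the Hessian. We prove the following, which is \cite[Theorem 3.11]{CK}.

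\begin{thmA}
For every virtual bundle $\nu$ on $M$, the categories $\cM_f$ and $\cM_f^{act}$ have framings with index bundles $V_X\oplus\nu$ which extend the classical framings of the spaces of unbroken trajectories. Their geometric realizations are equivalent to the Thom spectrum $M^\nu$. In particular, $\nu=0$ gives $\Sigma^\infty M_+$.
\end{thmA}

Here is the idea. Let $\Theta_k$ be the Thom space of the $k$th critical manifold, and let $P_k$ be the quotient of $M^\nu$ by the part lying below it. Classical Morse theory provides cofiber sequences $\Theta_k\to P_k\to P_{k+1}$. Up to suspension, we realize the first map, the connecting map, and the null-homotopy of their composite by Pontryagin--Thom maps $\iota_k$, $\sigma_k$ and $\Phi_k$. The last one comes from the manifold of trajectory segments near the $k$th level, and the homotopy parameter is the duration of the segment. The main observation is that
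\begin{equation}\label{eq:intro}
\sigma_j\circ\Phi_{j+1}\circ\dots\circ\Phi_{i-1}\circ\iota_i
\end{equation}
is a Pontryagin--Thom map for the whole compactified moduli space from level $i$ to level $j$.

This formula does all the work. Its zero set is the moduli space, already neatly embedded. Its derivative is the framing, which is coherent by the chain rule. Since it ends in $\sigma_j$, the realization is an iterated cone on the connecting maps, as is $M^\nu$. Thus we need no modules over flow categories, no corner structures on descending manifolds, and no induction over corner strata to find framings. Every choice concerns a single level.

\subsection{Equivariant homotopy types}
The proof is equivariant for a compact Lie group $G$, and is compatible with passing to attracting submanifolds. Applied to the Borel construction, it gives \cite[Theorem 4.6]{CK}.

\begin{thmB}
For a closed $G$-manifold $M$, the flow category $\cM^G_{\tilde f,h_s}$ has an equivariant framing whose realization is equivalent to $\Sigma^\infty(EG\times M)_+$ as a genuine $G$-spectrum.
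\end{thmB}

The Floer-theoretic applications in \cite[\S\S5--6]{CK}, including the equivariant Viterbo isomorphism, are not reproved here.

\subsection{Other related work}
Cutting trajectories at regular levels is an established way to put smooth structures on their moduli spaces; see \cite{BH,Weh,Zho}. That a filtered space determines a $\cJ$-module is in \cite{CJS}, and the relation between attaching maps and framed moduli spaces goes back to Franks \cite{Fra}. Lemma \ref{lem:level} is a form of Conley's construction of Lyapunov functions \cite{Con}. The local estimate in Section \ref{sec:gluing} is the method of Shilnikov \cite{Shi} and Deng \cite{Den}. Our contribution is the factorization \eqref{eq:intro} and the proof that it leads to.

\section{Flow categories and their realizations}\label{sec:defs}

We recall the definitions of \cite[\S2]{CK} in the form in which we use them. All manifolds, bundles, maps and choices are equivariant for a compact Lie group $G$, which may be taken to be trivial on a first reading. We use the equivariant embedding, collar and tubular neighborhood theorems \cite{Bre} freely. An \emph{equivalence} is a based map that induces an equivalence of genuine $G$-spectra.

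We write $A^+$ for the one-point compactification of $A$, and $Y^W=W^+$ for a vector bundle $W\to Y$. We identify $(-\infty,\infty]$ with $\bR_+=[0,\infty)$ by a coordinate equal to $1/T$ for large $T$. Its compactification is $I=[-\infty,\infty]$, based at $-\infty$. The mapping cone of $g:A\to B$ is $B\cup_g(A\wedge I)$, glued along $T=\infty$. In composites we omit the identity maps of factors that are not acted on.

\subsection{Collapse maps}
A submanifold $Z$ of a manifold with corners $A$ is \emph{neat} if it is transverse to all strata and $\partial Z=Z\cap\partial A$. Its normal bundle is $N_Z$.

\begin{defn}\label{defn:collapse}
A \emph{framing} of $Z$ in a vector bundle $W\to Y$ is a proper smooth map $e:Z\to Y$, together with a bundle map $\theta:TA|_Z\to TW$ that extends $de$ and induces an isomorphism $N_Z\cong e^*W$. A \emph{collapse} for $Z$ is a based map $F:A^+\to Y^W$ with zero set $F^{-1}(Y)=Z$, which is smooth near $Z$ and restricts there to $e$, with derivative $\theta$.
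\end{defn}

The Pontryagin--Thom map of a tubular neighborhood is a collapse. Once $e$ and the isomorphism $N_Z\cong e^*W$ are given, $\theta$ is a section of an affine bundle. So it exists, with any prescribed boundary values, and we often leave it implicit.

If $F$ is a collapse for $Z$, then $F\times\id$ is transverse to a submanifold of $Y\times A'\subset W\times A'$ exactly when $e\times\id:Z\times A'\to Y\times A'$ is. Hence \emph{a composite of collapses is a collapse for the fiber product of their zero sets, provided this fiber product is transverse.}

We also need the standard relative form of the Pontryagin--Thom construction. A proof is in Appendix \ref{app}.

\begin{lem}\label{lem:extend}
Let $Z\subset A$ be framed. Let $C$ be the union of $\partial A$ and a closed neat submanifold, possibly empty, that is transverse to $Z$ in every stratum. Suppose that $Z\cap C$ is dense in $\overline Z\cap C$. Then any map $F:C^+\to Y^W$ that is a collapse on each smooth piece of $C$, for the restricted framing, extends to a collapse for $Z$. If $e$ and the finite values of $F$ lie over an open set $Y'\subset Y$, the same can be arranged for the extension.
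\end{lem}

\subsection{Framed flow categories}
Fix a representation $E$. For $i>j$, put
\[
\bE_{ij}=E\times\bR_+\times E\times\dots\times\bR_+\times E,
\]
with $i-j$ copies of $E$ and with the half-lines labelled $i-1,\dots,j+1$. Its $k$th face is $\bE_{ik}\times\bE_{kj}$.

\begin{defn}\label{defn:flow}
A neatly embedded \emph{flow category} $\cM$ consists of closed manifolds $X_0,\dots,X_{n-1}$, compact neat submanifolds $\cM(i,j)\subset\bE_{ij}$, and smooth maps $\ev_i,\ev_j$ from $\cM(i,j)$ to $X_i,X_j$. The $k$th face of $\cM(i,j)$ must be the transverse fiber product $\cM(i,k)\times_{X_k}\cM(k,j)$, compatibly with the evaluation maps.

Given \emph{index bundles} $B_i\to X_i$, embed $\cM(i,j)$ in $B_i\times\bE_{ij}$ using $\ev_i$ and the zero section. A \emph{framing} of $\cM$ consists of framings $\theta_{ij}$ of these submanifolds in $(E\oplus\bR)^{i-j}\oplus B_j$, with $e=\ev_j$, such that $\theta_{ij}=\theta_{kj}\circ\theta_{ik}$ on the $k$th face.
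\end{defn}

Cancelling trivial summands gives stable isomorphisms
\begin{equation}\label{eq:framing}
B_i\oplus TX_i\cong T\cM(i,j)\oplus\bR\oplus B_j
\end{equation}
compatible with composition. This is how framings are presented in \cite{CK}, where the neat embedding is chosen afterwards in order to form the realization. Virtual index bundles are treated by adding one representation to all of them and desuspending by it at the end.

\subsection{Geometric realization}
Put $\Theta_i=X_i^{B_i}$ and $K=S^E\wedge S^1$. Powers of based spaces are smash powers. A \emph{collapse system} is a family of collapses
\[
F_{ij}:\Theta_i\wedge\bE_{ij}^+\to K^{i-j}\wedge\Theta_j
\]
for the framings $\theta_{ij}$, such that $F_{ij}=F_{kj}\circ F_{ik}$ on the $k$th face. Up to suspension this is a $\cJ$-module. The one in \cite{CK} is the collapse system given by tubular neighborhoods. Define
\[
C_i=K^{n-i}\wedge\Theta_i\wedge(S^E\wedge I)^i,
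\]
with the intervals labelled $i-1,\dots,0$. Let $R$ be obtained from $\bigvee C_i$ by attaching the $j$th face of $C_i$ to $C_j$ by $F_{ij}$. The \emph{geometric realization} is
\[
|\cM|=\Sigma^{-n(E\oplus\bR)}\Sigma^\infty R.
\]

\begin{rk}
This is the cellular model of the realization, as in \cite{LS}. In \cite{CK}, the gluing is replaced by the corresponding bar construction. The natural map from the latter to $R$ is an equivalence. Indeed, on the $i$th filtration quotient it is the map from $C_i$ with the homotopy colimit of its proper faces coned off to $C_i/\partial C_i$, and that homotopy colimit is equivalent to $\partial C_i$.
\end{rk}

\begin{lem}\label{lem:independent}
Up to equivalence, $|\cM|$ does not depend on the collapse system.
\end{lem}

\begin{proof}
Given systems $F^0$ and $F^1$, we construct a family $F^t$ between them by induction on $i-j$. On the boundary of $B_i\times\bE_{ij}\times[0,1]$, the map is prescribed by $F^0_{ij}$, $F^1_{ij}$ and the composites $F^t_{kj}\circ F^t_{ik}$. Lemma \ref{lem:extend} extends it to a collapse for $\cM(i,j)\times[0,1]$. Now glue the spaces $C_i\wedge[0,1]_+$ using $(F^t,t)$. The inclusions of the two ends are equivalences on each filtration quotient, and hence are equivalences.
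\end{proof}

The same proof applies to an isotopy of neat embeddings. This is the usual reason why the realization is independent of the embedding too: any two become isotopic after enlarging $E$; cf.\ \cite{Lau}.

\section{The stable homotopy type via Morse--Bott theory}\label{sec:main}

\subsection{Statement of the theorem}
Let $\xi$ be a vector field on a closed manifold $M$, with flow $\phi$. We call it \emph{Morse--Bott} if its zeros form a closed submanifold, its linearization has no purely imaginary eigenvalue on the normal bundle of this submanifold, and every trajectory approaches the zeros as $t\to\pm\infty$. An \emph{index function} is a locally constant function $\mu$ from the zeros to $\{0,\dots,n-1\}$ that strictly decreases along nonconstant trajectories. Put $X_k=\mu^{-1}(k)$, and let $V_k\subset TM|_{X_k}$ be the expanding subbundle of the linearization.

We use the stable manifold theorem for normally hyperbolic manifolds of zeros (\cite{Fen,HPS}; see \cite{AuB} for gradients). It says that the points whose forward, resp.\ backward, orbit stays near $X_k$ form smooth submanifolds, which meet transversally along $X_k$. These orbits converge, and the limit maps $\pi_s$ and $\pi_u$ to $X_k$ are smooth submersions. Flowing out gives the stable and unstable manifolds $W^s_k$ and $W^u_k$, with $TW^u_k|_{X_k}=TX_k\oplus V_k$. We write $W^s(z)$ and $W^u(z)$ for the fibers over a zero $z$.

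Put $\cM^\circ(i,j)=(W^u_i\cap W^s_j)/\bR$. We impose the transversality that is required for a flow category:
\begin{itemize}
\item[(T)] each $W^u_i$ is transverse to each $W^s_j$, and all iterated fiber products
\[
\cM^\circ(i_0,i_1)\times_{X_{i_1}}\dots\times_{X_{i_{r-1}}}\cM^\circ(i_{r-1},i_r)
\]
are transverse.
\end{itemize}
The \emph{classical framing} of $\cM^\circ(i,j)$ is
\[
V_i\oplus TX_i\cong TW^u_i\cong T\cM^\circ(i,j)\oplus\bR\oplus V_j.
\]
It comes from retracting $W^u_i$ to $X_i$ and identifying the normal bundle of $W^s_j$ with $\pi_s^*V_j$. It is twisted by a bundle $\nu$ using parallel transport along trajectories.

\begin{exmp}\label{exmp:gradient}
Let $\xi=-\nabla f$ for a Morse--Bott function $f$. The Morse--Bott--Smale condition says that each $W^u(z)$ is transverse to all stable manifolds. It makes the Morse index an index function, by a dimension count. It also makes the maps $\cM^\circ(i,j)\to X_i$ submersions, so (T) holds. This is the setting of $\cM_f$. For $\cM^{act}_f$, one lets $\mu$ number the critical values in increasing order, and (T) is the genericity assumption on the metric.
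\end{exmp}

\begin{thm}\label{thm:main}
Let $\xi$ be a Morse--Bott vector field on a closed $G$-manifold $M$, with an index function satisfying \emph{(T)}. Let $\nu$ be a virtual $G$-bundle on $M$. The broken trajectories of $\xi$ form a framed flow category $\cM$ with index bundles $V_k\oplus\nu$. On unbroken trajectories its framing is homotopic to the classical one, and
\[
|\cM|\simeq M^\nu
\]
as genuine $G$-spectra.
\end{thm}

A virtual bundle is a vector bundle minus a representation \cite{Seg}, so we may assume that $\nu$ is a vector bundle. Put $B_k=V_k\oplus\nu|_{X_k}$. We embed $M$ in a representation $E$, and also identify $M$ with the zero section of $\nu$. When a point $x\in\nu$ is used as a point of $M$, we mean its projection.

\subsection{Levels}
The following familiar compactness statement is proved in Section \ref{sec:gluing}.

\begin{lem}\label{lem:break}
Suppose that $x_m\to x$, $T_m\to\infty$ and $\phi_{T_m}(x_m)\to y$. Then there are zeros $z_1,\dots,z_r$, each joined to the next by a nonconstant trajectory, with $x\in W^s(z_1)$ and $y\in W^u(z_r)$.
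\end{lem}

\begin{lem}\label{lem:level}
There is a smooth function $\ell:M\to[\frac12,n-\frac12]$ such that $\ell=k+\frac12$ on $X_k$, $\xi\ell\le0$ everywhere, and $\xi\ell<0$ wherever $\ell\notin\bZ+\frac12$.
\end{lem}

For $\cM^{act}_f$ one can simply reparametrize $f$.

\begin{proof}
For $0<k<n$, put $A_k=\bigcup_{j<k}W^u_j$ and $A_k^*=\bigcup_{j\ge k}W^s_j$. These sets are disjoint. By Lemma \ref{lem:break} they are compact, a forward orbit starting near $A_k$ stays near $A_k$, and a backward orbit starting near $A_k^*$ stays near $A_k^*$. All other trajectories run from $A_k^*$ to $A_k$. Choose a smooth $\chi_k:M\to[0,1]$ equal to $0$ near $A_k$ and to $1$ near $A_k^*$. On the complement of these two sets,
\[
t_k(x)=\int_0^\infty\chi_k(\phi_sx)\,ds-\int_{-\infty}^0\bigl(1-\chi_k(\phi_sx)\bigr)\,ds
\]
is smooth and satisfies $\xi t_k=-1$. It tends to $-\infty$ at $A_k$ and to $+\infty$ at $A_k^*$. Let $\beta:\bR\to[0,1]$ be smooth, with $\beta(0)=0$, $\beta(1)=1$, and $\beta'$ positive on $(0,1)$ and zero elsewhere. Then $\beta(t_k)$ extends smoothly to $M$, and $\ell=\frac12+\sum_k\beta(t_k)$ has the stated properties.
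\end{proof}

Set $\eta=\frac18$, and define
\[
M_k=\{\ell>k-\eta\},\qquad P_k=M_k^\nu.
\]
Thus $P_0=M^\nu$ and $P_n$ is a point.

\subsection{Crossing one level}\label{subsec:one}
Fix $k$, and omit it from $X_k$, $V_k$ and $B_k$. Put
\[
U=\{k-\eta<\ell<k+1+\eta\},\qquad D=W^u_k\cap U,\qquad D^s=W^s_k\cap U.
\]
Each nonconstant trajectory in $W^u_k$ crosses $\{\ell=k-\eta\}$ once, transversally. So $D$ is the interior of an embedded disc bundle, and $D\cong V$ relative to $X$. The same applies to $D^s$ and the contracting bundle.

Let $\Gamma\subset U\times[0,\infty]\times U$ be the set of \emph{segments}. These are the triples $(x,T,y)$ such that either $T<\infty$ and $y=\phi_T(x)$, or $T=\infty$ and $(x,y)\in D^s\times_XD$.

\begin{prop}\label{prop:gluing}
$\Gamma$ is a closed neat submanifold of $U\times[0,\infty]\times U$.
\end{prop}

Suppose the flow is the standard linear one near $X$. In coordinates $(z,u,w)$ along $X$, the expanding bundle and the contracting bundle, the segments are then given by
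\[
x=(z,e^{-T}u,w),\qquad y=(z,u,e^{-T}w),
\]
and the proposition is clear. The general case is proved in Section \ref{sec:gluing}. The boundary of $\Gamma$ consists of $\Gamma^0\cong U$ and $\Gamma^\infty=D^s\times_XD$.

\begin{construction}\label{constr}
We define three maps
\begin{gather*}
\iota_k:\Theta_k\wedge S^E\to S^E\wedge P_k,\qquad
\sigma_k:P_{k+1}\to S^1\wedge\Theta_k,\\
\Phi_k:P_{k+1}\wedge I\wedge S^E\to S^1\wedge S^E\wedge P_k,
\end{gather*}
such that
\begin{equation}\label{eq:factor}
\Phi_k|_{T=\infty}=\iota_k\circ\sigma_k.
\end{equation}

\emph{Step 1: framing $\Gamma$.} Regard $\Gamma$ as a submanifold of $\nu|_U\times[0,\infty]\times E$, and put $e(x,T,y)=y$. Regard $D$ as a submanifold of $B\times E$ by $y\mapsto(0_{\pi_u(y)},y)$. Identify a tubular neighborhood of $D^s\subset\nu|_U$ with $\pi_s^*B$, using the tautological identification of normal bundles along $X$. Let $\tau$ be the resulting submersion from this neighborhood to $B$. Then $\Gamma^\infty$ is the preimage of $D$ under $\tau\times\id_E$, so $N_\Gamma|_{\Gamma^\infty}$ is pulled back from $N_D$.

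Over $\Gamma^0$, the derivative of $(x,y)\mapsto(y-x,x)\in E\times\nu$ gives an isomorphism $N_\Gamma\cong E\oplus e^*\nu$. The inclusion $\Gamma^0\subset\Gamma$ is a homotopy equivalence, because deleting the boundary $\Gamma^\infty$ does not change the homotopy type, and finite segments shrink to their starting points. So this isomorphism extends to an isomorphism $\psi$ over $\Gamma$, uniquely up to homotopy. The flow on $D^s$ deformation retracts $\Gamma^\infty$ onto its copy of $D$. After a homotopy supported in a collar, we may therefore assume that $\psi|_{\Gamma^\infty}$ is the pullback of an isomorphism $\psi_D:N_D\cong E\oplus\nu|_D$.

\emph{Step 2: the maps $\iota_k$ and $\sigma_k$.} Choose a tubular neighborhood of $D\subset B\times E$, and identify it with $E\oplus\nu|_D$ by $\psi_D$. Let $\iota_k$ be its Pontryagin--Thom map followed by the inclusion $D^\nu\subset P_k$. Let $\sigma_k$ be a collapse for the compact manifold
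\[
S=D^s\cap\{\ell=k+1\}\subset\nu|_{M_{k+1}},
\]
framed by the map $(\ell-k-1,\tau)$ and its derivative.

\emph{Step 3: the map $\Phi_k$.} Let $c:\bR^+\to\bR^+=S^1$ be the identity near $0$, a diffeomorphism from $(-\eta,\eta)$ to $\bR$, and the base point elsewhere. For $T\le0$, put
\begin{equation}\label{eq:negative}
\Phi_k(x,T,y)=\bigl(c(\ell(x)-k-1+T),\ y-x,\ x\bigr).
\end{equation}
This is the base point if $\ell(x)\le k+1-\eta$ or $T\ll0$, so it defines a based map.

For $T\ge0$, let $\Gamma'\subset\Gamma$ consist of the segments that start on $\{\ell=k+1\}$. Since the flow is transverse to this level, $\Gamma'$ is a neat submanifold of $\nu|_{M_{k+1}}\times[0,\infty]\times E$. Since $\Gamma$ is closed, $e:\Gamma'\to M_k$ is proper. Frame $\Gamma'$ in $\bR\oplus E\oplus\nu|_{M_k}$ by $(d\ell,\psi)$. By Step 1, \eqref{eq:negative} at $T=0$ and $\iota_k\circ\sigma_k$ at $T=\infty$ are collapses for the two parts of $\partial\Gamma'$. The density condition of Lemma \ref{lem:extend} holds, because the points of $\overline{\Gamma'}\setminus\Gamma'$ are segments ending on $\{\ell=k-\eta\}$, and these can be shortened. So we can extend over $0\le T\le\infty$ by a collapse for $\Gamma'$, all of whose finite values lie over $\{\ell<k+1+2\eta\}$.
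\end{construction}

By \eqref{eq:factor}, the maps $\Phi_k$ and $\iota_k$ together define a map on the mapping cone of $\sigma_k$.

\begin{prop}\label{prop:one}
The map $\overline\Phi_k:\Cone(\sigma_k)\wedge S^E\to S^1\wedge S^E\wedge P_k$ is an equivalence.
\end{prop}

\begin{proof}
Let $Q\subset P_k$ be the part lying over $L=\{\ell\le k+1+2\eta\}$. The map $\overline\Phi_k$ sends the subspace $S^1\wedge\Theta_k\wedge S^E$ into $S^1\wedge S^E\wedge Q$. We check that it is an equivalence on these subspaces and on the quotients.

On the subspaces it is the suspension of the composite
\[
\iota_k:\Theta_k\wedge S^E\to S^E\wedge D^\nu\subset S^E\wedge Q.
\]
Since $D\cong V$, the tubular neighborhood of $D$ is also a tubular neighborhood of $X$ in $B\times E$. So is all of $B\times E$. By uniqueness of tubular neighborhoods, the first map is homotopic to a homeomorphism. That $D^\nu\subset Q$ is an equivalence is the usual handle attachment theorem. Explicitly, $\{\ell\le k-\eta\}\cup D$ is a forward invariant neighborhood deformation retract in $L$, and it contains $\bigcap_{t\ge0}\phi_t(L)=\bigcup_{j\le k}W^u_j$. So the flow pushes $L$ into any given neighborhood of it, and its inclusion in $L$ is a homotopy equivalence.

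On the quotients we have a map
\[
P_{k+1}\wedge\bR^+\wedge S^E\to S^1\wedge S^E\wedge(P_k/Q).
\]
It is constant for $T\ge0$ by Step 3. So is the formula \eqref{eq:negative}, since its first coordinate is the base point when $T\ge0$ and $x\notin Q$. Hence the map is given by \eqref{eq:negative} for all $T\in\bR$. It is therefore the composite of the homeomorphism
\[
(x,T,y)\mapsto(\ell(x)-k-1+T,\ y-x,\ x)
\]
with $c$ and with the quotient map $P_{k+1}\to P_k/Q$. The map $c$ is homotopic to the identity. The quotient map is an equivalence because $\xi\ell<0$ on $\ell^{-1}[k+1-\eta,\,k+1+2\eta]$.
\end{proof}

\subsection{The framed flow category}
Define
\begin{align*}
H_{ik}&=\Phi_k\circ\dots\circ\Phi_{i-1}\circ\iota_i:\
\Theta_i\wedge S^E\wedge(I\wedge S^E)^{i-k}\to K^{i-k}\wedge S^E\wedge P_k &&(i\ge k),\\
F_{ij}&=\sigma_j\circ H_{i,j+1}:\ \Theta_i\wedge\bE_{ij}^+\to K^{i-j}\wedge\Theta_j &&(i>j).
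\end{align*}
Write $(y_i,T_{i-1},y_{i-1},\dots,T_{j+1},y_{j+1})$ for the coordinates of $\bE_{ij}$. By \eqref{eq:factor},
\begin{equation}\label{eq:assoc}
F_{ij}=F_{kj}\circ F_{ik}\quad\text{and}\quad H_{ij}=H_{kj}\circ F_{ik}\qquad\text{on the face }T_k=\infty.
\end{equation}

\begin{prop}\label{prop:category}
The zero sets of the maps $F_{ij}$ are the spaces $\cM(i,j)$ of broken trajectories. They form a flow category, which is framed by the derivatives of the $F_{ij}$. The maps $F_{ij}$ are a collapse system for it.
\end{prop}

\begin{proof}
Read the composite $F_{ij}$ from its last factor. At a zero, the input of $\sigma_j$ lies in $W^s_j\cap\{\ell=j+1\}$. A zero of $\Phi_k$ with $T_k\le0$ has output on a level at least $k+1$. So an output on the level $k$ forces $T_k>0$, and then the input lies on the level $k+1$. By induction, the zeros are described by
\[
y_i\in W^u_i,\qquad(y_{k+1},T_k,y_k)\in\Gamma_k\ \ (i>k>j),\qquad y_{j+1}\in W^s_j,\qquad\ell(y_k)=k\ \ (i\ge k>j),
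\]
with $B_i$-coordinate $0_{\pi_u(y_i)}$. This is the space of broken trajectories from $X_i$ to $X_j$. A trajectory is recorded by its crossing points $y_k$ and its crossing times $T_k$, and it breaks at $X_k$ exactly when $T_k=\infty$.

Every $T_k$ is positive on this set, so $F_{ij}$ is smooth near it. Where all $T_k$ are finite, $F_{ij}$ is a composite of collapses. The corresponding fiber product is transverse, since the flow is transverse to the integer levels and $W^u_i$ is transverse to $W^s_j$. On any other open stratum, \eqref{eq:assoc} writes $F_{ij}$ as a composite of collapses for spaces $\cM^\circ(i_a,i_{a+1})$, whose fiber product is transverse by (T). Thus $F_{ij}$ is transverse to the zero section on every stratum, and $\cM(i,j)$ is a compact neat submanifold. Its $B_i$-coordinate is a smooth function of $y_i$, so it is neatly embedded in $\bE_{ij}$ as well. The description of its faces follows from \eqref{eq:assoc}, and the compatibility of the framings is the chain rule.
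\end{proof}

\begin{lem}\label{lem:classical}
On $\cM^\circ(i,j)$, this framing is homotopic to the classical one.
\end{lem}

\begin{proof}
Lift the flow to $\nu$ by parallel transport. On finite segments, $\psi$ is homotopic to the normal derivative of $(y-\phi_Tx,\phi_Tx)$, since the two agree on $\Gamma^0$. After this homotopy, the equations $y_k=\phi_{T_k}(y_{k+1})$ and $\ell(y_k)=k$ cancel the variables $(T_k,y_k)$, for $i>k>j$. What remains cuts out $\cM^\circ(i,j)$ in $W^u_i$ by $\ell=i$ and by the normal coordinate of $W^s_j$, as in the classical framing.

It remains to check the stable identification $TW^u_i\cong V_i\oplus TX_i$ given by $\psi_D$, and we may do so along $X=X_i$. Write $a$ and $b$ for the variations of $x$ and $y$. Use subscripts $0,u,s$ for their components along $X$, the expanding bundle and the contracting bundle, and let $\Lambda$ be the linearization of $\xi$. We suppress $\nu$ and the normal bundle of $M\subset E$, on which nothing happens. Over the constant segments $X\times[0,\infty]\subset\Gamma$, the map
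\[
(a,b)\mapsto(b_0-a_0,\ e^{-T\Lambda}b_u-a_u,\ b_s-e^{T\Lambda}a_s)
\]
trivializes $N_\Gamma$, and it equals $b-a$ at $T=0$. So it is homotopic to $\psi$ there, and $\psi_D|_X$ is homotopic to $(b_0-a_0,-a_u,b_s)$. The family $(b_0-a_0,\,tb_u-a_u,\,b_s)$, $0\le t\le1$, deforms the resulting identification to the tautological one.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:category} and Lemmas \ref{lem:classical} and \ref{lem:independent}, it remains to identify the space $R$ built from the maps $F_{ij}$. Let $R_k$ be glued in the same way from the spaces
\[
K^{n-i}\wedge\Theta_i\wedge(S^E\wedge I)^{i-k},\qquad k\le i<n.
\]
Thus $R_0=R$ and $R_n$ is a point. By \eqref{eq:assoc}, the maps $H_{ik}$ assemble to a map
\[
\rho_k:R_k\wedge S^E\to K^{n-k}\wedge S^E\wedge P_k.
\]
We show by descending induction that $\rho_k$ is an equivalence. For $k=n$, both sides are points.

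The space $R_k$ is obtained by attaching $R_{k+1}\wedge S^E\wedge I$ to $K^{n-k}\wedge\Theta_k$ along $T_k=\infty$, by the maps $F_{ik}=\sigma_k\circ H_{i,k+1}$. In other words,
\[
R_k=\Cone(\sigma_k\circ\rho_{k+1}).
\]
Since $H_{ik}=\Phi_k\circ H_{i,k+1}$ and $H_{kk}=\iota_k$, the map $\rho_k$ is the composite
\[
\Cone(\sigma_k\circ\rho_{k+1})\wedge S^E\longrightarrow
K^{n-k-1}\wedge S^E\wedge\Cone(\sigma_k)\wedge S^E
\xrightarrow{\ \overline\Phi_k\ }K^{n-k}\wedge S^E\wedge P_k.
\]
The first arrow is the map of cones induced by $\rho_{k+1}$, so it is an equivalence by induction. The second is an equivalence by Proposition \ref{prop:one}. Desuspending $\rho_0$ gives $|\cM|\simeq M^\nu$.
\end{proof}

\begin{rk}
The zero set of $\rho_0$ consists of broken half-trajectories, so $\rho_0$ plays the role of the comparison map of \cite{CK,Bon}. We never need this set to be a manifold. In fact, (T) is not used to construct $R$ or to show that $\rho_0$ is an equivalence. It serves only to recognize $R$ as the realization of a flow category.
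\end{rk}

\section{The stable equivariant homotopy type}\label{sec:borel}

To pass to the Borel construction, we need the choices above to be compatible with inclusions. Call a closed $G$-invariant submanifold $N\subset M$ \emph{attracting} if $\xi$ is tangent to it, its zeros form a union of components of the zeros of $M$, and it contains their unstable manifolds.

\begin{prop}\label{prop:natural}
Let $N\subset M$ be attracting. After enlarging $E$ and $n$, any choices made for $N$ in Section \ref{sec:main} extend to $M$. The flow category of $N$ is then a framed full subcategory of that of $M$, and the equivalence of Theorem \ref{thm:main} for $M$ restricts to the one for $N$.
\end{prop}

\begin{proof}
Extend the embedding $N\subset E$ to an embedding $M\subset E\oplus E'$, and smash the maps $\iota_k,\Phi_k$ for $N$ with $S^{E'}$. This only suspends $R$ and $\rho_0$, as does increasing $n$. The sets $A_k,A_k^*$ for $N$ are the intersections with $N$ of those for $M$. So the functions $\chi_k$ extend to $M$, and with them $\ell$.

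Now $D_N$ is a union of components of $D$. The manifolds $D^s_N$ and $\Gamma_N$ are cut out transversally in $D^s$ and $\Gamma$ by the condition $x\in\nu|_N$. Extend the tubular neighborhood that defines $\tau$. The inclusions $\Gamma^0\cup\Gamma_N\subset\Gamma$ and $D\cup\Gamma_N^\infty\subset\Gamma^\infty$ are homotopy equivalences, so Step 1 of Construction \ref{constr} can be carried out relative to $\Gamma_N$. Keep $\iota_k$ on the old components. Extend $\sigma_k$ and $\Phi_k$ by Lemma \ref{lem:extend}, including in $C$ the part of the domain that lies over $N$. All the maps for $N$ are then restrictions of the maps for $M$.
\end{proof}

We recall the setting of \cite[\S4]{CK}. One fixes an exhaustion of $EG$ by closed free $G$-manifolds $E_mG$, and lifts a Morse--Smale pair on $BG$ to a function $\tilde f$ and an invariant metric on $EG$. The gradient of $\tilde f$ is tangent to each $E_mG$, and at critical points in $E_mG$ the Hessian is positive in the directions normal to $E_mG$. One also fixes an equivariant family $(h_s,g_s)$, $s\in EG$, of functions and metrics on a closed $G$-manifold $M$, which is Morse--Smale when $s$ is critical. The trajectory spaces of
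\[
\xi(s,x)=\bigl(-\nabla\tilde f(s),\ -\nabla_{g_s}h_s(x)\bigr)
\]
are assumed to be cut out transversally. The category $\cM^G_{\tilde f,h_s}$ is the union of the flow categories of $\xi$ on the manifolds $E_mG\times M$, graded by the sum of the two Morse indices. Its realization is the homotopy colimit of their realizations.

\begin{thm}\label{thm:borel}
The category $\cM^G_{\tilde f,h_s}$ has an equivariant framing, extending the classical one, for which $|\cM^G_{\tilde f,h_s}|\simeq\Sigma^\infty(EG\times M)_+$ as genuine $G$-spectra.
\end{thm}

\begin{proof}
The zeros of $\xi$ in $E_mG\times M$ form finitely many orbits. The linearization is block triangular, so it is hyperbolic normal to these orbits, and the rank of $V$ is the sum of the Morse indices. Along a trajectory, $s(t)$ converges exponentially at both ends, and
\[
\tfrac{d}{dt}\,h_{s(t)}(x(t))=-|\nabla h_{s(t)}(x(t))|^2+O(|\dot s(t)|).
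\]
Hence $|\nabla h|^2$ is integrable along the trajectory and tends to zero. So $\xi$ is Morse--Bott. An equivariant map to an orbit is a submersion, so the transversality assumption implies the Morse--Bott--Smale condition. As in Example \ref{exmp:gradient}, the rank of $V$ is an index function and (T) holds.

Finally, $E_mG\times M$ is attracting in $E_{m+1}G\times M$. Theorem \ref{thm:main} and Proposition \ref{prop:natural} give compatible framings, and compatible equivalences with $\Sigma^\infty(E_mG\times M)_+$. Take the homotopy colimit over $m$.
\end{proof}

\section{Gluing}\label{sec:gluing}

It remains to prove Lemma \ref{lem:break} and Proposition \ref{prop:gluing} for a flow that is not assumed to be linear near its zeros. Neither statement involves $G$.

Fix a zero $z_*$. Choose coordinates $(z,u,w)$ centered at $z_*$ in which the local stable and unstable manifolds are $\{u=0\}$ and $\{w=0\}$, and in which $\pi_s$ and $\pi_u$ are given by $z$. Both submanifolds are invariant, and $\dot z$ vanishes on both. So the flow takes the form
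\[
\dot z=\sQ(u,w),\qquad\dot u=\sA u,\qquad\dot w=-\sB w,
\]
where the matrices $\sA,\sB$ and the bilinear map $\sQ$ depend smoothly on $(z,u,w)$. Choose inner products and $\alpha>0$ so that the values $\sA_0,\sB_0$ at $z_*$ have symmetric parts at least $2\alpha$. For small $\epsilon$, a segment of duration $T$ in the box $\{|z|,|u|,|w|\le\epsilon\}$ satisfies
\begin{equation}\label{eq:box}
|u(t)|\le e^{-\alpha(T-t)}|u(T)|,\qquad|w(t)|\le e^{-\alpha t}|w(0)|,\qquad|z(t)-z(0)|\le C\epsilon|w(0)|.
\end{equation}
In particular, a trajectory starting close to $z_*$ stays close to $W^u(z_*)$ while it is in the box, and can leave only through $\{|u|=\epsilon\}$.

\begin{proof}[Proof of Lemma \ref{lem:break}]
Let $z_1$ be the forward limit of $x$. The segments pass arbitrarily close to $z_1$. Pass to a subsequence. If they then remain in the box around $z_1$, we have $y\in W^u(z_1)$. Otherwise their exit points converge to some $x'\in W^u(z_1)\setminus\{z_1\}$. If the remaining durations are bounded, again $y\in W^u(z_1)$. If not, repeat the argument from $x'$. The index drops at each repetition, so the process ends.
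\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gluing}]
For finite $T$, $\Gamma$ is a graph. It is closed by Lemma \ref{lem:break}, since a chain of zeros between two points of $U$ can only consist of one point of $X_k$. The maps $(x,T,y)\mapsto(\phi_tx,\,T-2t,\,\phi_{-t}y)$ are local diffeomorphisms near $T=\infty$ and preserve $\Gamma$. So it suffices to study $\Gamma$ near $(z_*,\infty,z_*)$, for $z_*\in X_k$.

A trajectory that starts close to $z_*$ and leaves the box reaches $\{\ell<k\}$ within a bounded time after leaving. It therefore neither returns close to $z_*$ nor converges to $X_k$. The analogous statement holds in backward time. Hence all segments near $(z_*,\infty,z_*)$ lie in the box.

We solve for segments with prescribed $z(0)=z_0$, $w(0)=w_0$ and $u(T)=u_1$, each of norm less than $\epsilon/2$. To track the dependence on $T$, we do this for the vector field $\kappa\xi$, where $|\kappa-1|<\epsilon$. The solutions are the fixed points of
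\begin{align*}
z(t)&=z_0+\kappa\int_0^t\sQ(u,w)\,ds,\\
u(t)&=e^{(t-T)\sA_0}u_1-\int_t^Te^{(t-s)\sA_0}(\kappa\sA-\sA_0)u\,ds,\\
w(t)&=e^{-t\sB_0}w_0-\int_0^te^{(s-t)\sB_0}(\kappa\sB-\sB_0)w\,ds.
\end{align*}
On continuous paths, use the norm $\sup_t\max\bigl(|z|,\ e^{\alpha(T-t)}|u|,\ e^{\alpha t}|w|\bigr)$. By \eqref{eq:box}, every solution in the box lies in the $\epsilon$-ball. The last two integral operators have norm at most $1/\alpha$, and $\int_0^T|u||w|\le Te^{-\alpha T}\|u\|\,\|w\|$. So for small $\epsilon$ the right side maps the ball to itself, with Lipschitz constant $O(\epsilon)$. All its derivatives are bounded, and these bounds are uniform in $T$.

There is therefore a unique fixed point. It is smooth in $(z_0,u_1,w_0,\kappa)$, with each derivative bounded uniformly in $T$. By the choice of norm, the function
\[
(z(T)-z_0,\ u(0),\ w(T))
\]
and all its derivatives in these parameters are $O(Te^{-\alpha T})$. Varying $\kappa$ is the same as replacing $T$ by $\kappa T$, so at $\kappa=1$ the derivatives in $T$ decay exponentially too. This function thus extends by zero to a smooth function of $(z_0,u_1,w_0,1/T)$. Near $(z_*,\infty,z_*)$, the set $\Gamma$ is its graph.
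\end{proof}

\appendix
\section{Extending collapse maps}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:extend}]
Since $e$ is proper, the density assumption implies that $F$ sends $C\cap(\overline Z\setminus Z)$ to the base point. Delete from $A$ the closed sets $\overline Z\setminus Z$ and $F^{-1}(\infty)$. We may then assume that $Z$ is closed and that $F\cup e$ is a proper map $C\cup Z\to W$.

Embed $W$ in a representation. Near a point of $Z$, choose coordinates in which $Z=\{w=0\}$ and $C$ is a union of coordinate subspaces, each containing all the $w$-directions. Let $p_1,\dots,p_r$ be the projections onto these subspaces, and let $F_1$ be any smooth map with the prescribed value and derivative along $Z$. Then
\[
F_1+\sum_{\emptyset\ne J\subset\{1,\dots,r\}}(-1)^{|J|+1}(F-F_1)\circ\prod_{a\in J}p_a
\]
extends $F$ and has the same value and derivative along $Z$ as $F_1$. Away from $Z$, use any continuous extension. Patch these by a partition of unity, average over $G$, and retract to $W$. This gives an extension $F_0$ to a neighborhood of $C\cup Z$, which is smooth near $Z$ with derivative $\theta$.

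On a sufficiently small closed neighborhood of $C\cup Z$, the map $F_0$ is proper, lies over $Y'$, and has zero set $Z$. Choose an invariant function $\chi:A\to[0,1]$ supported in this neighborhood and equal to $1$ near $C\cup Z$. Using scalar multiplication in the fibers of $W$, take $F_0/\chi$ where $\chi>0$, and the base point elsewhere. This is the required collapse.
\end{proof}

\end{document}
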